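\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Non-uniqueness and failure of the vanishing diffusion limit\\ for the Oldroyd-B model: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous Oldroyd-B system in two and three dimensions, driven from rest by a small force $\dv F$. We find the regularity of $F$ at which the model stops being deterministic. If $F$ is H\"older continuous with exponent larger than $1/2$, the non-diffusive system has a unique solution of that regularity, and the diffusive solutions converge to it. For every exponent below $1/2$ we construct an arbitrarily small $F$ for which the vanishing diffusion limit does not exist and the non-diffusive system has a continuum of solutions. All of them have Lipschitz velocity and H\"older continuous stress. In the $L^p$ scale the threshold is $\max\{1/2,d/p\}$. In particular, uniqueness fails in $\R^3$ for a force in $C_tL^2_x$.
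\end{abstract}

{\noindent\bf Keywords.} Oldroyd-B model, non-uniqueness, vanishing diffusion limit, sharp regularity threshold.

{\noindent\bf AMS Subject Classification:} 35Q35, 35A02, 76A10.

\tableofcontents

\section{Introduction}

We study the forced Oldroyd-B system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla P-\epsilon\Delta u=\kappa\dv\tau+\dv F,\\
\partial_t\tau+u\cdot\nabla\tau-\mu\Delta\tau+\beta\tau=Q(\nabla u,\tau)+\alpha\D u,\\
\dv u=0,\qquad (u,\tau)|_{t=0}=(0,0),
\end{cases}
\end{equation}
on $\R^d\times[0,1]$, $d=2,3$. The unknowns are the velocity $u$, the pressure $P$ and the symmetric polymer stress $\tau$. The matrix field $F$ is given. We write $(\nabla u)_{ij}=\partial_ju_i$, denote the symmetric and skew parts of $\nabla u$ by $\D u$ and $\Omega$, and put
\[
Q(\nabla u,\tau)=\Omega\tau-\tau\Omega+b(\D u\,\tau+\tau\,\D u).
\]
The constants $\epsilon,\kappa,\beta,\alpha>0$ and $b\in[-1,1]$ are arbitrary and fixed. Only the center-of-mass diffusion coefficient $\mu\in[0,1]$ varies.

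In real polymer solutions $\mu$ is very small. Analysts often set it to zero, while numerical codes often enlarge it to gain stability \cite{SB,GV}. Both practices assume that the flow forgets $\mu$ as $\mu\to0$. Huang, Wang, Wen and Zi \cite{HWWZ} gave support to this view. For small $H^3$ data and no force, they obtained global bounds and optimal decay rates that are uniform in $\mu$ when $\epsilon>0$. Our aim is to determine when the assumption is correct, and when the limit equation has a unique solution at all.

\subsection*{Non-diffusive Oldroyd-B model}
For $\mu=0$, strong solutions were constructed by Guillop\'e and Saut \cite{GS}. Fern\'andez-Cara, Guill\'en and Ortega \cite{FGO} treated forces in $L^p$, $p>d$. Chemin and Masmoudi \cite{CM} proved well-posedness in critical Besov spaces, where the stress has $d/2$ derivatives in $L^2$. Without a force, Lagrangian methods give uniqueness for H\"older continuous stress of any positive exponent \cite{Co,CL}. For $b=0$, Lions and Masmoudi \cite{LM} constructed global weak solutions, whose uniqueness was left open even in two dimensions.

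\subsection*{Diffusive Oldroyd-B model}
For $\mu>0$ the system is parabolic, and uniqueness is easy. Large-data regularity in two dimensions is due to Constantin and Kliegl \cite{CK}. For zero viscosity see \cite{ER,HWWZ}. The limit $\mu\to0$ has been justified for regular solutions, also in the presence of boundary layers \cite{WW}.

\subsection*{Non-uniqueness in fluid models}
Forced non-uniqueness is known for the Euler equations \cite{Vi,BHP} and for Leray solutions of the three-dimensional Navier--Stokes equations \cite{ABC}. For weak solutions of compressible Oldroyd-type models see \cite{LQZZ}. Colombo, Crippa and Sorella \cite{CCS} showed that vanishing diffusion need not select a solution of the transport equation.

\medskip
The situation can be summarized as follows.
\begin{itemize}
\item In these examples of non-uniqueness the velocity is not Lipschitz.
\item For \eqref{sys}, we know of no earlier example in which a Lipschitz solution is not unique, or in which the limit $\mu\to0$ does not exist.
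\end{itemize}

\subsection{Main results}
We write $\|\cdot\|_{s,p}$ for the norm of the Besov space $B^s_{p,\infty}(\R^d)$, so that $C^\gamma=B^\gamma_{\infty,\infty}$. The norm of $L^p$ is $\|\cdot\|_p$. A \emph{Lipschitz solution} of \eqref{sys} is a distributional solution with
\[
u\in L^\infty_t(L^2\cap W^{1,\infty})\cap L^2_tH^1,\qquad \tau\in L^\infty_t(L^2\cap L^\infty),
\]
and with $\tau\in L^2_tH^1$ if $\mu>0$. The threshold is
\[
s_c(p)=\max\Big\{\frac12,\frac dp\Big\}.
\]

\begin{theorem}[Uniqueness and convergence]\label{thm1}
Let $d<p\le\infty$ and $s_c(p)<s<1$. For $\mu=0$ and a given $F$, there is at most one Lipschitz solution with $\nabla u,\tau\in L^\infty_tB^s_{p,\infty}$.

If $F\in L^\infty_t(L^2\cap B^s_{p,\infty})$ and $\sup_t\|F\|_{s,p}$ is small, this solution exists. Moreover, for each $\mu>0$ there is then a unique Lipschitz solution $(u^\mu,\tau^\mu)$, and $(u^\mu,\nabla u^\mu,\tau^\mu)\to(u,\nabla u,\tau)$ locally uniformly as $\mu\to0$.
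\end{theorem}

The next theorem is the main result.

\begin{theorem}[Non-uniqueness and non-convergence]\label{thm2}
Let $1\le p\le\infty$, $0<s<s_c(p)$ and $\varepsilon>0$. There are $\gamma>0$, with $\gamma=s$ if $p=\infty$, and
\[
F\in C([0,1];B^s_{p,\infty}\cap C^\gamma),\qquad \sup_t\big(\|F\|_{s,p}+\|F\|_{C^\gamma}\big)\le\varepsilon,
\]
such that $F$ is supported in $\{|x|\le\varepsilon,\ t\le\varepsilon\}$, is $C^\infty$ away from the point $(0,0)$, and has the following properties.

\smallskip\noindent{\rm(i)} For each $\mu\in(0,1]$ there is a unique Lipschitz solution, and
\begin{equation}\label{small}
\sup_t\big(\|u^\mu\|_{C^{1+\gamma}}+\|\tau^\mu\|_{C^\gamma}\big)\le\varepsilon .
\end{equation}
If $p\ge2$ and $s<1$, also $\sup_t(\|u^\mu\|_{1+s,p}+\|\tau^\mu\|_{s,p})\le\varepsilon$. Nevertheless, at some point $(x_*,t_*)$,
\begin{equation}\label{osc}
\liminf_{\mu\to0}u_2^\mu(x_*,t_*)<\limsup_{\mu\to0}u_2^\mu(x_*,t_*).
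\end{equation}

\noindent{\rm(ii)} For $\mu=0$, every number between the two sides of \eqref{osc} is the value $u_2(x_*,t_*)$ of a Lipschitz solution which obeys the same bounds. Thus there is a continuum of solutions. Two of them differ on every time interval $(0,t)$.

\smallskip\noindent{\rm(iii)} There are $F^M\in C_c^\infty$, converging to $F$ in $C([0,1];B^s_{p,\infty}\cap C^\gamma)$, for which the smooth solutions of the system with $\mu=0$ do not converge.
\end{theorem}

\begin{remark}\rm
For $p=\infty$ the threshold is the H\"older exponent $1/2$. For $p<d$ we may take $s>1$, and then the force $\dv F$ lies in $C_tL^p$. So the condition $p>d$ of the classical $L^p$ theory cannot be relaxed to $p<d$. In $\R^3$ the force can be taken in $C_tH^{a}$ for any $a<1/2$, just below the critical regularity of \cite{CM}. If $p\le d$ and $s>d/p$, then $B^s_{p,\infty}$ embeds in a space covered by Theorem \ref{thm1}.
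\end{remark}

\begin{remark}\rm
The solutions in Theorem \ref{thm2} have unique particle paths and satisfy the energy identities. Their conformation tensor $\alpha I+2b\tau$ is positive definite when $\varepsilon$ is small. For $b=0$ they belong to the class of \cite{LM}. A Newtonian fluid driven by the same force has a unique solution, so the effect is elastic. The family in (i) is equicontinuous, so \eqref{osc} also excludes convergence in the sense of distributions.
\end{remark}

\begin{remark}\rm
We do not decide the endpoint $s=s_c(p)$, and our force depends on time. Some force is needed, in view of \cite{Co,CL}. The results do not address the regularity of large smooth solutions.
\end{remark}

\subsection{Ingredients of the proof}
The force acts at fixed places, whereas the stress moves with the fluid. We use this to measure very small velocities.

A short pulse of force shears a ball of radius $\ell$ by the amount $A\cos(x_2/h)$, where $h\ll\ell$. The fluid stores this pattern in its stress. After a time $t$ we apply the same pulse again. If the fluid has meanwhile moved by $zh$ in the direction $e_2$, the two patterns interfere through $Q$. They leave a mean normal stress of size $A^2\cos z$, which drives a velocity of size $A^2\ell$. The input velocity was of size $h/t$. So the device is an amplifier when $A^2\ell t\gg h$. With $\ell$ and $t$ small powers of $h$, this allows $A\approx h^{1/2}$, which explains the exponent $1/2$. Taking $\ell$ close to $h$ gives $d/p$.

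We place infinitely many such devices at points and times accumulating at $(0,0)$. Each one reads the output of the preceding, finer one. We prove that the readings satisfy
\begin{equation}\label{rec0}
z_{n-1}=\frac\pi2\,e^{-\mu t_n/h_n^2}\cos z_n+o(1).
\end{equation}
The map $z\mapsto\frac\pi2\cos z$ has the stable two-cycle $\{0,\frac\pi2\}$. Diffusion disables all devices beyond some index $m(\mu)$, and the parity of $m(\mu)$ then decides the flow at the largest scale. No stability estimate for differences of solutions is used, and none is available in this class.

Several ideas have precedents. The dependence of a mean stress on the sweeping of a small-scale forcing underlies the anisotropic kinetic alpha effect \cite{FSS}. Different sweeping by two solutions is also exploited in \cite{BHP}. The two-pulse measurement is modelled on Ramsey's method of separated fields \cite{Ra}. Lack of selection through the parity of a cut-off scale appears in \cite{CCS}, and in the discrete multi-scale models of \cite{MR}.

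\medskip
Section \ref{sec2} collects estimates for a linear system. Section \ref{sec3} contains the existence theory and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}. Two inequalities in $H^{\pm1/2}$ are proved in the Appendix.

\section{Analysis of a linearized system}\label{sec2}

Let $\mathbb P$ be the Leray projection. We consider, with zero initial data,
\begin{equation}\label{lin}
\partial_tv-\epsilon\Delta v=\mathbb P\dv(\sigma+G),\qquad
\partial_t\sigma-\mu\Delta\sigma+\beta\sigma=S.
\end{equation}
The coupling $\alpha\D u$ will be treated as a source, because our time intervals are short. Constants in this section do not depend on $\mu\in[0,1]$ or $t\in[0,1]$.

\subsection{The Green operator}
Put $\mathcal O(a)=e^{a\Delta}\mathbb P\dv$. Its kernel satisfies the standard bounds for the Oseen tensor \cite{LR}:
\begin{equation}\label{oseen}
O(a,x)=a^{-\frac{d+1}2}O(1,x/\sqrt a),\qquad|\nabla^jO(a,x)|\le C_j(|x|+\sqrt a)^{-d-1-j}.
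\end{equation}
Define
\[
\mathcal S[g](t)=\int_0^t\mathcal O(\epsilon(t-t'))g(t')\,dt',\qquad
\T(t)=\int_0^te^{-\beta(t-a)}\mathcal O\big(\epsilon a+\mu(t-a)\big)\,da .
\]
Let $\T_0$ be $\T$ with $\mu=\beta=0$. If $G(0)=0$, the solution of \eqref{lin} is
\begin{equation}\label{green}
v(t)=\int_0^t\big[\T(t-t')S(t')+\T_0(t-t')\partial_tG(t')\big]\,dt'.
\end{equation}

\begin{lemma}\label{lem21}
Let $0<\theta<1$, $2\le r\le\infty$ and $0<h\le\ell\le\frac12$. Then
\begin{gather}
\|\mathcal S[g](t)\|_{\theta,r}\le C\int_0^t\frac{\|g(t')\|_{\theta,r}}{\sqrt{t-t'}}\,dt',\qquad
\|\nabla\mathcal S[g](t)\|_{\theta,r}\le C\sup_{[0,t]}\|g\|_{\theta,r},\label{S}\\
|\T(t,x)|+|\T_0(t,x)|\le C\min\{|x|^{1-d},|x|^{-1-d}\},\label{ker}\\
\|\T(t)\partial_jg\|_\infty\le C\|g\|_{C^\theta},\qquad
\|\T(t)g\|_\infty\le C\ell\big(\|g\|_\infty+|\log\ell|\,\ell^{-d/2}\|g\|_2\big).\label{Tinf}
\end{gather}
If $g=g_0((x-x_0)/\ell)$ with a fixed $g_0\in C_c^\infty$, then
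\begin{equation}\label{bump}
\|(\T-\T_0)(t)g\|_\infty\le Ct\ell(1+\mu\ell^{-2}),\qquad
\big\|\T(t)\big(g\cos(2x_2/h)\big)\big\|_\infty\le Ch .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{S} holds because $\|O(a,\cdot)\|_1\le Ca^{-1/2}$. On the dyadic block of frequency $2^j\ge1$, the operator $\nabla\mathcal O(a)$ has norm at most $C2^{2j}e^{-c2^{2j}a}$ on $L^r$. Integrating in $a$, and using the first bound for low frequencies, gives the second.

Integration of \eqref{oseen} in $a$ gives \eqref{ker}. Since $\nabla O$ has mean zero, $\|\mathcal O(a)\partial_jg\|_\infty\le Ca^{-1+\theta/2}\|g\|_{C^\theta}$, which gives the first bound in \eqref{Tinf}. For the second, split the convolution at distance $\ell$ and use \eqref{ker}.

The symbols satisfy $|\widehat\T|\le C|\xi|^{-1}$ and $|\widehat\T-\widehat\T_0|\le Ct(1+\mu|\xi|^2)|\xi|^{-1}$. We also have $\int|\xi|^{\mp1}|\hat g|\,d\xi\le C\ell^{\pm1}$. Finally $\int|\xi|^{-1}|\hat g(\xi\pm2e_2/h)|\,d\xi\le Ch$, because $|\hat g(\xi\pm2e_2/h)|\le Ch^d$ when $|\xi|\le1/h$. These facts give \eqref{bump}.
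\end{proof}

\subsection{The far field}
Let $K(x)=\int_0^\infty O(a,x)\,da$ be the kernel of $(-\Delta)^{-1}\mathbb P\dv$. It maps matrices to vectors. It is odd, homogeneous of degree $1-d$, and smooth away from $0$. Set
\[
E=e_1\otimes e_2+e_2\otimes e_1,\qquad N=\frac{1+b}2\,e_1\otimes e_1-\frac{1-b}2\,e_2\otimes e_2 .
\]
A direct computation gives
\begin{equation}\label{Qshear}
Q(e_1\otimes e_2,E)=2N.
\end{equation}

\begin{lemma}\label{lem22}
There is a unit vector $\mathbf e$ with $k_*:=(K(\mathbf e)N)_2>0$. Moreover,
\[
r^{d-1}\T(t,ry)\to\epsilon^{-1}K(\mathbf e)\qquad\text{as}\quad y\to\mathbf e,\quad t\to0,\quad t/r^2\to\infty,\quad \mu t/r^2\to0,
\]
and the same holds for $\T_0$.
\end{lemma}

\begin{proof}
The locally integrable function $(K(x)N)_2$ has Fourier transform
\[
-i\,\xi_2\Big(\xi_1^2+\frac{1-b}2\xi_3^2\Big)|\xi|^{-4},
\]
with $\xi_3=0$ if $d=2$. So it is not identically zero, and being odd it takes positive values. Next, by scaling,
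\[
r^{d-1}\T(t,ry)=\int_0^{t/r^2}e^{-\beta(t-r^2a)}\,O\big(\epsilon a+\mu(t/r^2-a),y\big)\,da .
\]
The limit follows from \eqref{oseen} and dominated convergence.
\end{proof}

\section{Existence and uniqueness}\label{sec3}

\subsection{{\it A priori} estimates}
\begin{lemma}\label{lem31}
Let $(u,\tau)$ be a smooth ($H^\infty$) solution of \eqref{sys} on $[0,t]$ with $\|u\|_{W^{1,\infty}}+\|\tau\|_\infty\le1$. Suppose that
\[
\dv F=\partial_tw-\epsilon\Delta w+\dv G,
\]
where $w,G$ are smooth, $\dv w=0$ and $w(0)=0$. Put $v=u-w$. Then, for $0<\theta<1$ and $2\le r\le\infty$,
\begin{equation}\label{apriori}
\sup_{[0,t]}\big(\|v\|_{1+\theta,r}+\|\tau\|_{\theta,r}\big)\le CY,\qquad
Y=\sup_{[0,t]}\big(\|G\|_{\theta,r}+\|w\|_{\theta,r}\big)+\int_0^t\|\nabla w\|_{\theta,r}\,dt'.
\end{equation}
The constant $C$ is independent of $\mu$ and $t$.
\end{lemma}

\begin{proof}
We have $v=\mathcal S[\kappa\tau+G-u\otimes u]$. The evolution operator of $\partial_t+u\cdot\nabla-\mu\Delta$ is bounded on $L^r$ and on $W^{1,r}$, uniformly in $\mu$. By real interpolation it is bounded on $B^\theta_{r,\infty}$. We also use
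\[
\|fg\|_{\theta,r}\le C\big(\|f\|_\infty\|g\|_{\theta,r}+\|g\|_\infty\|f\|_{\theta,r}\big).
\]
Let $X(t')=\sup_{[0,t']}(\|v\|_{\theta,r}+\|\tau\|_{\theta,r})$. By \eqref{S}, $\|\nabla v\|_{\theta,r}\le C(X+Y)$. The stress equation and \eqref{S} then give
\[
X(t')\le CY+C\int_0^{t'}(t'-t'')^{-1/2}X(t'')\,dt''.
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{proposition}\label{prop32}
Let $0<\gamma<1$. There is $\varepsilon_1>0$ with the following property. Let $\mu\in[0,1]$ and $F\in L^\infty_t(L^2\cap C^\gamma)$, with $\sup_t\|F\|_{C^\gamma}\le\varepsilon_1$. Then \eqref{sys} has a Lipschitz solution with $\|u\|_{W^{1,\infty}}+\|\tau\|_\infty\le1$ and
\begin{equation}\label{bounds}
\sup_t\big(\|u\|_{1+\theta,r}+\|\tau\|_{\theta,r}\big)\le C_{\theta,r}\sup_t\|F\|_{\theta,r},\qquad0<\theta<1,\quad2\le r\le\infty .
\end{equation}
This solution is smooth if $F\in C_c^\infty$. If $\mu>0$, it is the only Lipschitz solution.

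Let $\mu_k\to\mu$, and let $F_k\to F$ in distributions, with the above bounds uniform in $k$. Then, along a subsequence, the corresponding $(u_k,\nabla u_k,\tau_k)$ converge locally uniformly. The limit is a Lipschitz solution for $(\mu,F)$.
\end{proposition}

\begin{proof}
First let $F\in C^\infty([0,1];H^\infty)$. By the usual $H^m$ energy estimates, a smooth solution exists as long as $\|\nabla u\|_\infty+\|\tau\|_\infty$ stays bounded. Apply Lemma \ref{lem31} with $w=0$, $G=F$ and $(\theta,r)=(\gamma,\infty)$. If $\varepsilon_1$ is small, it improves the bound $\|u\|_{W^{1,\infty}}+\|\tau\|_\infty\le1$ to $\frac12$. Hence the solution exists on $[0,1]$, and \eqref{bounds} follows from the same lemma.

The $L^2$ energy estimate bounds $u,\tau$ in $L^\infty_tL^2$ and $\nabla u,\sqrt\mu\,\nabla\tau$ in $L^2_tL^2$. The time derivatives are therefore bounded in $L^2_tH^{-2}$. Together with the H\"older bounds, this makes $u,\nabla u,\tau$ locally equicontinuous in $(x,t)$. The compactness statement follows from the Arzel\`a--Ascoli theorem. Existence for general $F$ follows by mollification.

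The difference $(v,\sigma)=(u-u',\tau-\tau')$ of two solutions satisfies
\begin{equation}\label{diff}
\begin{aligned}
&\partial_tv-\epsilon\Delta v=\mathbb P\dv\big(\kappa\sigma-v\otimes u-u'\otimes v\big),\\
&\partial_t\sigma+u\cdot\nabla\sigma-\mu\Delta\sigma+\beta\sigma=\alpha\D v-\dv(\tau'\otimes v)+Q(\nabla u,\sigma)+Q(\nabla v,\tau').
\end{aligned}
\end{equation}
If $\mu>0$, test with $(v,\sigma)$ and absorb $\nabla v$ and $\nabla\sigma$ into the dissipation. Gronwall's lemma gives $(v,\sigma)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\mu=0$ and $\Lambda=\sqrt{-\Delta}$. Test \eqref{diff} with $(1+\Lambda)^{-1}(v,\sigma)$, which lies in $L^2_tH^1$. Put
\[
\mathcal E=\langle v,(1+\Lambda)^{-1}v\rangle+\langle\sigma,(1+\Lambda)^{-1}\sigma\rangle\simeq\|v\|^2_{H^{-1/2}}+\|\sigma\|^2_{H^{-1/2}} .
\]
By Lemma \ref{lemA1}, multiplication by $\nabla u$ or by $\tau'$ is bounded on $H^{\pm1/2}$. Hence the right side of the second equation in \eqref{diff} has $H^{-1/2}$ norm at most $C(\|v\|_{H^{1/2}}+\mathcal E^{1/2})$. By Lemma \ref{lemA2}, the transport term contributes at most $C\mathcal E$. In the first equation we use $\|v\|_2^2\le\|v\|_{H^{1/2}}\|v\|_{H^{-1/2}}$. Altogether,
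\[
\frac{d\mathcal E}{dt}+c\|v\|_{H^{1/2}}^2\le C\mathcal E+C\|v\|_{H^{1/2}}\mathcal E^{1/2}.
\]
Thus $\mathcal E\equiv0$, which proves uniqueness.

Since $B^s_{p,\infty}\subset C^{s-d/p}$, Proposition \ref{prop32} applies when $F$ is small. By \eqref{bounds}, every limit point of $(u^\mu,\tau^\mu)$ as $\mu\to0$ lies in the uniqueness class. So the whole family converges.\qed

\section{The vanishing diffusion limit for the nonlinear system}\label{sec4}

\subsection{Construction of the force}
Since $s<s_c(p)$, we can fix $\vartheta\in(0,1)$ and $\gamma$ with
\begin{equation}\label{theta}
s<\frac{1-\vartheta}2+\frac{\vartheta d}p,\qquad0<\gamma<\frac{1-\vartheta}2,
\end{equation}
and with $\gamma=s$ if $p=\infty$. Let $\delta>0$ be small in terms of $s,p,\vartheta,\gamma$. Define
\begin{equation}\label{param}
\begin{gathered}
h_n=\exp\big(-(1+\delta^3)^n\big),\qquad\ell_n=h_n^\vartheta,\qquad r_n=n\ell_n,\\
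t_n=h_n^{\delta^2},\qquad\lambda_n=h_n^\delta,\qquad V_n=\frac{h_n}{t_n},\qquad
A_{n+1}^2=\frac{\pi\epsilon}{\alpha\kappa k_*}\,\frac{r_n^{d-1}V_n}{\ell_{n+1}^d}.
\end{gathered}
\end{equation}
Device number $n$ has wavelength $h_n$ and amplitude $A_n$. It occupies the ball $B_n$ of radius $\ell_n$ centered at $x^n=r_n\mathbf e$. Its two pulses start at $t_n$ and $2t_n$, and each lasts $\lambda_n$. We use only $n\ge n_0$, where $n_0$ is large and is fixed at the end.

We write $X\lessapprox Y$ for $X\le Ch_n^{-C'\delta^3}Y$, where $C'$ is an absolute constant. We take $\delta$ so small that $C'\delta<\frac14$ for the finitely many $C'$ that occur. Such losses are then absorbed by a factor $t_n^{1/2}$, $\lambda_n/t_n$, $A_n$ or $h_n/\ell_n$. Since $h_{n+1}=h_n^{1+\delta^3}$,
\begin{equation}\label{sizes}
cV_n\le A_n^2\ell_n\lessapprox V_n,\qquad A_n=h_n^{\frac{1-\vartheta}2+O(\delta^2)} .
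\end{equation}
Each monomial in the quantities \eqref{param} is a power of $h_n$, up to a constant and a factor of polynomial size in $n$. If that power is positive, the sum of the monomial over all indices $k>n$ is $o(1)$ times its value at $n$. In particular $t_{n+1}/t_n\to0$ and $r_{n+1}/r_n\to0$.

Fix $\phi\in C_c^\infty(\{|x|<1\})$ with $\|\phi\|_2=1$. Fix a smooth nondecreasing $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
\phi_n=\phi\Big(\frac{x-x^n}{\ell_n}\Big),\qquad\chi_{n,j}(t)=\chi\Big(\frac{t-jt_n}{\lambda_n}\Big)\quad(j=1,2),
\]
and
\begin{align*}
\psi_n&=-A_nh_n^2\,(\chi_{n,1}'+\chi_{n,2}')\,\phi_n\cos(x_2/h_n),\qquad w_n=\partial_2\psi_n\,e_1-\partial_1\psi_n\,e_2,\\
G_n&=-\frac{\alpha\kappa}4A_n^2\phi_n^2\,(\chi_{n,1}^2+\chi_{n,2}^2)\big(1-\chi(t/t_{n-1}-3)\big)N,\\
F_n&=\partial_t\psi_n\,(e_1\otimes e_2-e_2\otimes e_1)-2\epsilon\D w_n+G_n .
\end{align*}
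Then $\dv w_n=0$, $\dv F_n=\partial_tw_n-\epsilon\Delta w_n+\dv G_n$, and
\begin{equation}\label{gradw}
\nabla w_n=A_n(\chi_{n,1}'+\chi_{n,2}')\Big[\phi_n\cos(x_2/h_n)\,e_1\otimes e_2+O(h_n/\ell_n)\mathbf 1_{B_n}\Big].
\end{equation}
The field $G_n$ will cancel the mean stress that each pulse creates on its own.

Define
\[
F^M=\sum_{n=n_0}^MF_n,\qquad F=\sum_{n\ge n_0}F_n .
\]
The smooth field $F_n$ is supported in $B_n\times[t_n,4t_{n-1}]$. For $a>0$ and $1\le r\le\infty$,
\[
\sup_t\|F_n\|_{a,r}\le CA_n\lambda_n^{-1}h_n^{-a}\ell_n^{d/r}=Ch_n^{\frac{1-\vartheta}2+\frac{\vartheta d}r-a+O(\delta)} .
\]
By \eqref{theta}, the series converges in $C([0,1];B^s_{p,\infty}\cap C^\gamma)$, and its norm tends to $0$ as $n_0\to\infty$. So for large $n_0$ the field $F$ has the size, support and smoothness stated in Theorem \ref{thm2}. Proposition \ref{prop32} applies to $F$ and to each $F^M$, and gives the uniqueness and the bounds in (i).

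\medskip
In the next two subsections, $(u,\tau)$ is the smooth solution with force $F^M$, $M<\infty$, and $\mu\in[0,1]$. We put $w=\sum_{n=n_0}^Mw_n$ and $v=u-w$. The symbol $o(1)$ refers to $n\to\infty$. All constants and all $o(1)$ terms are uniform in $M$, $\mu$ and $n_0$. When $n$ is fixed we drop it from $h,\ell,\lambda,A,V,\phi_n,\chi_{n,j}$.

\subsection{Upper estimates}
For $n_0\le k\le M$ let $S_k=\kappa Q(\nabla w_k,\tau)$ and
\[
v_k(t)=\int_0^t\big[\T(t-t')S_k(t')+\T_0(t-t')\partial_tG_k(t')\big]\,dt'.
\]
Set $v_k=0$ for $k>M$. Applying \eqref{green} to the equations for $v$ and $\kappa\tau$, we obtain
\begin{equation}\label{decomp}
\begin{gathered}
v=\sum_kv_k+R,\\
R=\kappa\int_0^t\T(t-t')\big[\alpha\D u-\dv(\tau\otimes u)+Q(\nabla v,\tau)\big]\,dt'-\mathcal S[u\otimes u].
\end{gathered}
\end{equation}
On $[0,3t_n]$ only the indices $k\ge n$ contribute.

\begin{lemma}\label{lem41}
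Let $n_0\le n\le M$. On $[0,3t_n]$,
\begin{equation}\label{upper}
\|\tau\|_\infty\le CA,\qquad\|\nabla v\|_\infty\lessapprox A,\qquad\|u\|_\infty\lessapprox V,\qquad\|R\|_\infty\lessapprox t_nV .
\end{equation}
Moreover, $S_k$ and $G_k$ are supported in $B_k$, and
\begin{equation}\label{mass}
\int_0^1\big(\|S_k\|_\infty+\|\partial_tG_k\|_\infty\big)\,dt\le CA_k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\theta=\delta^3$, so that $\theta<\gamma$. On $[0,3t_n]$ the quantity $Y$ in \eqref{apriori} is at most $C\sum_{k\ge n}A_kh_k^{-\theta}\ell_k^{d/r}$. Lemma \ref{lem31} with $r=\infty$ and $r=2$ gives
\begin{equation}\label{gradv}
\|v\|_{W^{1,\infty}}+\ell^{-d/2}\|\nabla v\|_2\lessapprox A .
\end{equation}
Hence $\int_0^{3t_n}\|\nabla u\|_\infty\,dt\le CA$. The maximum principle for the stress equation gives $\|\tau\|_\infty\le CA$. We use this bound with $n=k$, together with \eqref{gradw}, and obtain \eqref{mass}. By \eqref{ker},
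\begin{equation}\label{vk}
|v_k(x,t)|\le CA_k^2\int_{B_k}|x-y|^{1-d}\,dy\le CA_k^2\ell_k .
\end{equation}

Let $U=\sup_{[0,3t_n]}\|u\|_\infty$. We have $\|w\|_\infty\le CAh/\lambda\le h$, so \eqref{gradv} gives $U\le t_n$. We estimate the terms of $R$ in turn.
\begin{itemize}
\item By \eqref{Tinf} and \eqref{gradv}, the term with $Q(\nabla v,\tau)$ is $\lessapprox t_nA^2\ell\lessapprox t_nV$.
\item Since $\|\nabla u\|_\infty\le1$, we have $\|u\|_{C^\theta}\le C(h^{-2\theta}U+h^{2-2\theta})\lessapprox U+V$. Also $\|\tau\|_{C^\theta}\le C$. By \eqref{Tinf}, the terms with $\D u$ and $\dv(\tau\otimes u)$ are $\lessapprox t_n(U+V)$.
\item Finally $\|\mathcal S[u\otimes u]\|_\infty\le CU^2\le Ct_nU$.
\end{itemize}
Thus $\|R\|_\infty\lessapprox t_n(U+V)$. By \eqref{decomp}, \eqref{vk} and \eqref{sizes}, $U\lessapprox V+t_nU$. The last term can be absorbed, and \eqref{upper} follows.
\end{proof}

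The reading of device $n$ is the number
\[
z_n=\frac{u_2(x^n,2t_n)}{V_n}.
\]
So far we know that $|z_n|\lessapprox1$. From now on we assume
\begin{equation}\label{mu}
0\le\mu\le h_n^{2-2\delta^2}.
\end{equation}
We compare the stress in $B_n$ with
\[
\tau^{\rm app}=\frac\alpha2A\phi\Big[\chi_1e^{-\mu(t-t_n)/h^2}\cos\frac{x_2-z_nV(t-t_n)}h+\chi_2\cos\frac{x_2}h\Big]E .
\]

\begin{lemma}\label{lem42}
Let $n_0\le n\le M$ and assume \eqref{mu}. For $t_n\le t\le2t_n+\lambda$,
\begin{equation}\label{tauapp}
\sup_{B_n}|\tau-\tau^{\rm app}|(t)\le CA\,t_n^{1/2}+\frac{CA}h\int_{t_n}^t\sup_{B_n}|u_2-z_nV|\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\partial_t+u\cdot\nabla-\mu\Delta$. We work on the half-space $H=\{x\cdot\mathbf e>r_n/2\}$ and the time interval $[0,2t_n+\lambda]$. There $w=w_n$, so
\[
L\tau-\alpha\D w_n=-\beta\tau+\alpha\D v+Q(\nabla u,\tau).
\]
By Lemma \ref{lem41}, the $L^1_tL^\infty$ norm of the right side is $\lessapprox At_n+A^2$.

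Next, $L\tau^{\rm app}-\alpha\D w_n$ is supported in $B_n$. By \eqref{gradw} it is a sum of the following terms.
\begin{itemize}
\item The transport of the first pattern gives a term bounded by $CAh^{-1}\chi_1|u_2-z_nV|$. Its diffusion is cancelled by the exponential factor.
\item During the first pulse, the phase shift and the exponential factor produce an error. During the second pulse, so do the transport and diffusion of the second pattern. The $L^1_tL^\infty$ norm of these errors is $\lessapprox A(\lambda/t_n+\mu\lambda/h^2)$.
\item The terms in which a derivative falls on $\phi$ have $L^1_tL^\infty$ norm $\lessapprox A\big(h/\ell+t_nV/\ell+\mu t_n/(h\ell)\big)$.
\end{itemize}
By \eqref{param} and \eqref{mu}, all terms but the first are $O(At_n^{1/2})$ in $L^1_tL^\infty$.

The difference $\tau-\tau^{\rm app}$ vanishes at $t=0$ and is bounded by $CA$ on $\partial H$. With $\rho=\sqrt{h\ell}$ and $U=\sup\|u\|_\infty$, the function
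\[
W=CA\exp\Big(\frac{r_n/2-x\cdot\mathbf e}\rho+t\Big(\frac U\rho+\frac\mu{\rho^2}\Big)\Big)
\]
satisfies $LW\ge0$ and dominates these boundary values. On our time interval $t(U/\rho+\mu/\rho^2)\le1$. Since $B_n$ is at distance at least $\ell$ from $\partial H$, we have $W\le CAe^{-\sqrt{\ell/h}}$ on $B_n$. The maximum principle bounds each component of $\tau-\tau^{\rm app}$ by $W$ plus the time integral of the supremum of the source. This gives \eqref{tauapp}.
\end{proof}

\subsection{The recursion}
The output of device $k$ is the matrix
\[
\mathcal M_k=\int_0^{3t_k}\!\!\int_{\R^d}(S_k+\partial_tG_k)\,dx\,dt\quad(k\le M),\qquad\mathcal M_{M+1}=0 .
\]
We first show that, between its two pulses, device $n$ sees an almost constant velocity, determined by $\mathcal M_{n+1}$.

\begin{lemma}\label{lem43}
Let $n_0\le n\le M$ and assume \eqref{mu}. Uniformly on $B_n\times[t_n+\lambda,2t_n]$,
\begin{equation}\label{read}
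u_2=\epsilon^{-1}r_n^{1-d}\big(K(\mathbf e)\mathcal M_{n+1}\big)_2+o(V_n).
\end{equation}
In particular, $|z_n|\le C$ and $u_2=z_nV_n+o(V_n)$ on this set.
\end{lemma}

\begin{proof}
On this time interval $w=0$, and $R=o(V)$ by \eqref{upper}. We examine the terms $v_k$ in \eqref{decomp}.

\smallskip\noindent{\bf Step 1: $k\ge n+2$.} By \eqref{vk} and \eqref{param}, on $B_n$,
\[
\sum_{k\ge n+2}|v_k|\le Cr_n^{1-d}\sum_{k\ge n+2}A_k^2\ell_k^d=o\big(r_n^{1-d}A_{n+1}^2\ell_{n+1}^d\big)=o(V).
\]

\noindent{\bf Step 2: $k=n+1$.} Up to time $3t_n$, the sources $S_{n+1}$ and $\partial_tG_{n+1}$ are supported in $B_{n+1}\times[0,3t_{n+1}]$. By \eqref{mass}, their $L^1$ norm is at most $CA_{n+1}^2\ell_{n+1}^d\le Cr_n^{d-1}V$. Let $(x,t)$ lie in our set and $(y,t')$ in this support. Then
\[
\frac{x-y}{r_n}\to\mathbf e,\qquad t-t'\in[t_n/2,2t_n],\qquad\frac{t_n}{r_n^2}\to\infty,\qquad\frac{\mu t_n}{r_n^2}\to0 .
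\]
Lemma \ref{lem22} gives $v_{n+1}=\epsilon^{-1}r_n^{1-d}K(\mathbf e)\mathcal M_{n+1}+o(V)$. The main term is $O(V)$.

\smallskip\noindent{\bf Step 3: $k=n$.} Only the first pulse has occurred. While it lasts, the integral in \eqref{tauapp} is $\lessapprox\lambda V=h\lambda/t_n$. In $\tau^{\rm app}$, the phase shift is $\lessapprox\lambda/t_n$, and the exponential factor is $1+O(\mu\lambda/h^2)$. Hence, on $B_n\times[t_n,t_n+\lambda]$,
\[
\tau=\frac\alpha2A\phi\,\chi_1\cos(x_2/h)\,E+O(At_n^{1/2}).
\]
By \eqref{gradw} and \eqref{Qshear},
\begin{equation}\label{first}
\begin{aligned}
S_n&=\alpha\kappa A^2\phi^2\chi_1\chi_1'\cos^2(x_2/h)\,N+O(A^2t_n^{1/2})\chi_1'\mathbf 1_{B_n}\\
&=-\partial_tG_n\,\big(1+\cos(2x_2/h)\big)+O(A^2t_n^{1/2})\chi_1'\mathbf 1_{B_n}.
\end{aligned}
\end{equation}
Insert this in the definition of $v_n$. We use \eqref{bump} for the explicit terms and \eqref{ker} for the remainder. Since $\mu\le\ell^2$, we find for $t\le2t_n$ that
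\[
\|v_n\|_\infty\le CA^2\big(\ell t_n+h+\ell t_n^{1/2}\big)=o(V),
\]
by \eqref{sizes}. This proves \eqref{read}. The last assertion follows by evaluating \eqref{read} at $(x^n,2t_n)$.
\end{proof}

\begin{proposition}\label{prop44}
Let $n_0<n\le M$ and assume \eqref{mu}. Then
\begin{equation}\label{rec}
z_{n-1}=\frac\pi2\,e^{-\mu t_n/h_n^2}\cos z_n+o(1).
\end{equation}
If \eqref{mu} holds for $n=M$, then $z_M=o(1)$ as $M\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem43}, the part of the integral in \eqref{tauapp} between the pulses is $o(Vt_n)=o(h)$. The part during the pulses is $\lessapprox\lambda V$, which is also $o(h)$. Put $\eta=e^{-\mu t_n/h^2}$. Since $|z_n|\le C$, $\lambda/t_n\to0$ and $\mu\lambda/h^2\to0$, we obtain on $B_n\times[2t_n,2t_n+\lambda]$
\[
\tau=\frac\alpha2A\phi\big[\eta\cos(x_2/h-z_n)+\chi_2\cos(x_2/h)\big]E+o(A).
\]
By \eqref{gradw} and \eqref{Qshear}, during the second pulse
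\begin{align*}
S_n+\partial_tG_n={}&\frac{\alpha\kappa}2A^2\phi^2\chi_2'\big[\eta\cos z_n+\eta\cos(2x_2/h-z_n)+\chi_2\cos(2x_2/h)\big]N\\
&+o(A^2)\chi_2'\mathbf 1_{B_n}.
\end{align*}
We integrate this and \eqref{first} in $x$ and $t$. The oscillating terms contribute $o(A^2\ell^d)$, since $h/\ell\to0$. Therefore
\[
\mathcal M_n=\frac{\alpha\kappa}2A_n^2\ell_n^d\,\big(\eta\cos z_n\,N+o(1)\big).
\]
Condition \eqref{mu} for $n$ implies the same condition for $n-1$. So we may use \eqref{read} with $n-1$ in place of $n$:
\[
z_{n-1}=\frac{\alpha\kappa k_*}{2\epsilon}\,\frac{A_n^2\ell_n^d}{r_{n-1}^{d-1}V_{n-1}}\,\big(\eta\cos z_n+o(1)\big)+o(1).
\]
The prefactor equals $\pi/2$ by \eqref{param}. This proves \eqref{rec}. The last statement is \eqref{read} with $\mathcal M_{M+1}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Put $\nu_n=h_n^2/t_n$ and $\mu_m=\sqrt{\nu_m\nu_{m+1}}$. For $\mu=\mu_m$, condition \eqref{mu} holds for all $n\le m+1$, because
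\[
\mu_m\le\nu_m=h_{m+1}^{(2-\delta^2)/(1+\delta^3)}\le h_{m+1}^{2-2\delta^2}.
\]
Moreover $\mu_m/\nu_{m+1}\to\infty$, while $\mu_m/\nu_n\le(\nu_{n+1}/\nu_n)^{1/2}=o(1)$ for $n\le m$. So the exponential in \eqref{rec} is $o(1)$ for $n=m+1$, and is $1+o(1)$ for $n\le m$. We now fix $n_0$ so large that, for all $M>m\ge n_0$ and $\mu=\mu_m$,
\begin{equation}\label{orbit}
|z_m|\le\frac1{100},\qquad\Big|z_{n-1}-\frac\pi2\cos z_n\Big|\le\frac1{100}\quad(n_0<n\le m).
\end{equation}
By Proposition \ref{prop44}, we may require \eqref{orbit} also for $\mu=0$ and $M=m$.

If $|z_n|\le\frac1{10}$, then \eqref{orbit} gives $|z_{n-1}-\frac\pi2|\le\frac\pi{400}+\frac1{100}\le\frac1{50}$. If $|z_n-\frac\pi2|\le\frac1{50}$, it gives $|z_{n-1}|\le\frac\pi{100}+\frac1{100}\le\frac1{10}$. By downward induction, for $n_0\le n\le m$,
\begin{equation}\label{parity}
|z_n|\le\frac1{10}\quad\text{if $m-n$ is even},\qquad\Big|z_n-\frac\pi2\Big|\le\frac1{50}\quad\text{if $m-n$ is odd}.
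\end{equation}
Let $(x_*,t_*)=(x^{n_0},2t_{n_0})$. The case $\mu=0$, $M=m$ of \eqref{parity} proves (iii).

Now fix $m$ and let $M\to\infty$. By the compactness and uniqueness in Proposition \ref{prop32}, the solutions with force $F^M$ converge locally uniformly to $(u^{\mu_m},\tau^{\mu_m})$. So \eqref{parity} holds for $z_n=u_2^{\mu_m}(x^n,2t_n)/V_n$. Taking $n=n_0$ gives \eqref{osc}, which completes the proof of (i).

The same proposition shows that $\mu\mapsto u_2^\mu(x_*,t_*)$ is continuous on $(0,1]$. Hence every number between the two sides of \eqref{osc} is its limit along some sequence $\mu\to0$. A subsequence of the corresponding solutions converges locally uniformly to a Lipschitz solution with $\mu=0$. This solution obeys the same bounds and takes the prescribed value.

Finally, take one limit of $(u^{\mu_m},\tau^{\mu_m})$ along even $m$ and one along odd $m$. By \eqref{parity}, they differ at $(x^n,2t_n)$ for every $n\ge n_0$. Since $t_n\to0$, this proves (ii).\qed

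\section{Appendix}

\begin{lemma}\label{lemA1}
Let $d<p\le\infty$, $s_c(p)<s<1$ and $a\in B^s_{p,\infty}$. Then multiplication by $a$ is bounded on $H^{1/2}$ and on $H^{-1/2}$, with norm at most $C\|a\|_{s,p}$.
\end{lemma}

\begin{proof}
We have $a\in L^\infty$, since $s>d/p$. If $p<2d$, then $a\in B^{s'}_{2d,\infty}$ with $s'=s-\frac dp+\frac12\in(\frac12,1)$. So we may assume $p\ge2d$ and $s>\frac12$. Put $\frac1q=\frac12-\frac1p$. Then $2\le q\le\frac{2d}{d-1}$, so $H^{1/2}\subset L^q$. By the difference quotient description of $H^{1/2}$,
\[
\|ag\|_{H^{1/2}}^2\le C\|a\|_\infty^2\|g\|_{H^{1/2}}^2+C\|g\|_q^2\int_{|y|\le1}\frac{\|a(\cdot+y)-a\|_p^2}{|y|^{d+1}}\,dy .
\]
The integral is at most $C\|a\|_{s,p}^2$, because $2s>1$. The bound on $H^{-1/2}$ follows by duality.
\end{proof}

\begin{lemma}\label{lemA2}
Let $u\in W^{1,\infty}$ with $\dv u=0$, and let $\sigma\in L^2$. Then
\[
\big|\langle u\cdot\nabla\sigma,(1+\Lambda)^{-1}\sigma\rangle\big|\le C\|\nabla u\|_\infty\|\sigma\|_{H^{-1/2}}^2 .
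\]
\end{lemma}

\begin{proof}
Let $g=(1+\Lambda)^{-1}\sigma\in H^1$. The pairing equals $-\int\Lambda g\,(u\cdot\nabla g)\,dx$. By density we may assume $g\in C_c^\infty$. The singular integral formula for $\Lambda$ and an integration by parts give
\begin{align*}
\int\Lambda g\,(u\cdot\nabla g)\,dx&=c_d\iint\frac{\big(u(x)\cdot\nabla_x+u(y)\cdot\nabla_y\big)|g(x)-g(y)|^2}{|x-y|^{d+1}}\,dx\,dy\\
&=c_d(d+1)\iint|g(x)-g(y)|^2\,\frac{(u(x)-u(y))\cdot(x-y)}{|x-y|^{d+3}}\,dx\,dy .
\end{align*}
This is bounded by $C\|\nabla u\|_\infty\|g\|_{H^{1/2}}^2$.
\end{proof}

\end{document}
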